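# O'GRADY'S TENFOLD AND ITS EXCEPTIONAL DIVISOR

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

Let $X$ be a complex projective $K3$ surface. Let $\mathcal M$ be the moduli space of rank-two torsion-free sheaves on $X$ with $c_1=0$ and $c_2=4$ which are semistable for a generic polarization. O'Grady constructed a symplectic desingularization $\widetilde{\mathcal M}$ of $\mathcal M$ in [O1], and proved in [O2] that

$$\widetilde{\mathcal M}\text{ is connected and simply connected},\qquad h^{2,0}(\widetilde{\mathcal M})=1,\qquad b_2(\widetilde{\mathcal M})\ge 24.\tag{0.1}$$

Thus $\widetilde{\mathcal M}$ is an irreducible symplectic tenfold which cannot be deformed to Beauville's examples, whose second Betti numbers are $7$ and $23$ [B]. We give a short proof of (0.1). The exceptional divisor is fibered over the symmetric square of $X^{[2]}$, so its fundamental group and its holomorphic forms can be read off at once. They leave only one possibility for the Beauville–Bogomolov decomposition of $\widetilde{\mathcal M}$. A few more lines give $b_2(\widetilde{\mathcal M})=24$, a theorem of Rapagnetta [R].

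The proof in [O2] deforms $X$ to a double plane, and then uses a Lefschetz theorem, the monodromy of a Jacobian fibration, and the Donaldson polynomial of $X$. Perego and Rapagnetta [PR2] treat more general moduli spaces. They pass to a Jacobian fibration by deformations and Fourier–Mukai transforms, prove that it is simply connected, and compare its forms with those of a moduli space with primitive Mukai vector. None of these tools is needed here. We stay on the given polarized surface, and the only other moduli space we use is $X^{[2]}$.

Section 1 describes the exceptional divisor and proves connectedness. For the latter we give in full Mukai's Chern class argument [M2], in the form due to Kaledin, Lehn and Sorger [KLS, Thm. 4.1]; see also Markman [Ma]. Section 2 proves that $\pi_1=1$ and $h^{2,0}=1$ in a single step. The idea of lifting a simply connected subvariety to the Beauville–Bogomolov covering is taken from [LLSS, Prop. 4.19] and especially from Laza, Saccà and Voisin [LSV, Lemma 5.13], who use a theta divisor ruled over the eightfold of [LLSS]. Our contribution is the observation that the exceptional divisor suffices, with its four-forms excluding a $K3$ factor. Section 3 computes $b_2$. The lower bound uses essentially the classes and boundary sheaves of [O2], but restriction to one family of sheaves replaces the Donaldson polynomial. The upper bound is in the spirit of [PR3], where classes are restricted to the most singular stratum.

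## 1. $\widetilde{\mathcal M}$ is connected.

We first recall the construction of $\widetilde{\mathcal M}$ and examine its exceptional divisor. This divisor is irreducible, so a second connected component would be a complete variety parametrizing only stable sheaves. A Chern class computation will rule this out.

### 1.1. The desingularization.

We use the classical topology and cohomology with rational coefficients. The projections of $X\times T$ to $T$ and $X$ are denoted $p$ and $q$. A *symplectic variety* is a smooth projective variety with an everywhere non-degenerate holomorphic two-form $\sigma$. It is *irreducible symplectic* if it is connected, simply connected and has $h^{2,0}=1$. We need three results of Beauville [B].

**(1.1.1)** The algebra of holomorphic forms on an irreducible symplectic variety of dimension $2n$ is $\mathbf C[\sigma]/(\sigma^{n+1})$.

**(1.1.2)** The Hilbert scheme $N:=X^{[2]}$ is an irreducible symplectic fourfold with $b_2=23$.

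**(1.1.3)** A connected symplectic variety has a finite étale covering $A\times Y_1\times\cdots\times Y_k$, where $A$ is an abelian variety of even dimension and the $Y_i$ are irreducible symplectic.

The last statement is the Beauville–Bogomolov decomposition theorem. There are no Calabi–Yau factors of dimension at least three, because they would lie in the kernel of every two-form.

Fix an ample divisor $H$ which is generic in the sense of [O1, (0.2)]: a divisor $L$ with $L\cdot H=0$ and $L^2\ge-4$ is linearly equivalent to zero. Stability means Gieseker stability with respect to $H$. The stable locus $\mathcal M^s\subset\mathcal M$ is smooth, with ten-dimensional tangent space $\operatorname{Ext}^1(F,F)$ at $[F]$, by [M1]. Its complement is

$$\Sigma=\{[I_Z\oplus I_W]\mid Z,W\in N\}.$$

Let $\Delta\cong N$ be the locus where $Z=W$, and put $\Sigma^0:=\Sigma\setminus\Delta$. Let $\iota$ exchange the factors of $N\times N$. The natural map $(N\times N)/\iota\to\Sigma$ is a homeomorphism, and an isomorphism over $\Sigma^0$.

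We use the following description of the desingularization $\pi\colon\widetilde{\mathcal M}\to\mathcal M$. It comes from the local study of the singularities in [O1, §§1–2] and [LS, Thms. 1.1, 2.1, 4.5].

**(1.1.4)** The map $\pi$ is the blow-up of the reduced subscheme $\Sigma$. Each connected component of $\widetilde{\mathcal M}$ is a symplectic variety of dimension $10$. Over $\Sigma^0$ the map $\pi$ is a holomorphic $\mathbf P^1$-bundle, and its fibers over $\Delta$ are smooth quadric threefolds.

We regard $\mathcal M^s$ as an open subset of $\widetilde{\mathcal M}$.

### 1.2. Analysis of the exceptional divisor.

Put $D:=\pi^{-1}\Sigma$ and $D^0:=\pi^{-1}\Sigma^0$, with their reduced structures.

**(1.2.1) Proposition.**

1. *$D$ is an irreducible divisor, $D^0$ is smooth, and $D\setminus D^0$ has codimension two in $D$.*
2. *$D$ is simply connected.*
3. *$h^0(\Omega^1_{D^0})=0$, $\ h^0(\Omega^2_{D^0})=1$ and $h^0(\Omega^4_{D^0})=2$.*

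**Proof.** As the exceptional divisor of a blow-up, $D$ has pure dimension $9$. By (1.1.4), $D^0$ is smooth and irreducible, while $D\setminus D^0$ has dimension $4+3=7$. This gives Item (1).

For Item (2) we show that every covering space of $D$ has a section. Each fiber of $D\to\Sigma$ is simply connected and is a deformation retract of a neighborhood, so the covering is trivial near each fiber. Since $\pi$ is proper with connected fibers, the covering is pulled back from a covering $\Sigma'\to\Sigma$. As $N\times N$ is simply connected, the quotient map $N\times N\to\Sigma$ lifts to a map $f\colon N\times N\to\Sigma'$. The lifts $f$ and $f\circ\iota$ agree on the diagonal, hence everywhere. Thus $f$ descends to a section of $\Sigma'\to\Sigma$, and we pull this section back to $D$.

Finally, every holomorphic form on the $\mathbf P^1$-bundle $D^0$ comes from $\Sigma^0$. By Hartogs' theorem, the forms on $\Sigma^0$ are the $\iota$-invariant forms on $N\times N$. By (1.1.1) and (1.1.2) these are the symmetric elements of $\mathbf C[s_1,s_2]/(s_1^3,s_2^3)$, where $s_i$ is the symplectic form of the $i$-th factor. There are none in degree one. A basis in degree two is $s_1+s_2$, and a basis in degree four is $s_1^2+s_2^2,\ s_1s_2$. **q.e.d.**

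### 1.3. Proof that $b_0(\widetilde{\mathcal M})=1$.

Suppose $\widetilde{\mathcal M}$ is disconnected. Since $D$ is irreducible, some connected component $Y$ misses $D$. Then $Y$ is projective, and is open in $\mathcal M^s$.

The obstruction to a universal sheaf on $X\times Y$ is a Brauer class on $Y$ [H, Ch. 10, §2.2]. It vanishes over a finite extension of $\mathbf C(Y)$, and the Brauer group of a smooth variety injects into that of its function field [Mi, IV.2.6]. Hence there are a smooth connected projective tenfold $T$, a surjective morphism $\rho\colon T\to Y$, and a $T$-flat sheaf $\mathcal F$ on $X\times T$ with classifying map $\rho$.

Let $G$ be a semistable sheaf representing a point of $\mathcal M$. The perfect complex $Rp_*R\mathcal Hom(q^*G,\mathcal F)$ commutes with base change, and its fibers have cohomology only in degrees $0,1,2$. It is therefore represented by a complex of vector bundles

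$$A^0\xrightarrow{\ \alpha\ }A^1\xrightarrow{\ \beta\ }A^2\tag{1.3.1}$$

whose fiber at $t$ computes $\operatorname{Ext}^*(G,\mathcal F_t)$. The class $a:=[A^1]-[A^0]-[A^2]$ has rank $-\chi(G,\mathcal F_t)=8$. By Grothendieck–Riemann–Roch its Chern classes in $H^*(T)$ do not depend on $G$.

First take $G=I_Z\oplus I_Z$, with $Z\in N$. The sheaves $I_Z$ and $\mathcal F_t$ are stable, have the same reduced Hilbert polynomial, and are not isomorphic. So there are no non-zero maps between them in either direction. By Serre duality, $\operatorname{Ext}^2(G,\mathcal F_t)$ vanishes along with $\operatorname{Hom}(G,\mathcal F_t)$, for every $t$. Thus $a$ is the class of the rank-eight bundle $\ker\beta/\operatorname{im}\alpha$, and

$$c_{10}(a)=0.\tag{1.3.2}$$

Now take $[G]\in Y$ general, so that $S:=\rho^{-1}[G]$ is a non-empty finite set along which $\rho$ is étale. Outside $S$ the same reasoning shows that $\alpha$ is fiberwise injective and $\beta$ is surjective.

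**(1.3.3) Claim.** *Near $t\in S$, the complex (1.3.1) is the direct sum of a split exact complex and a complex $\mathcal O\to\mathcal O^{10}\to\mathcal O$ in which the entries of either map form a system of local coordinates centered at $t$.*

**Proof.** After splitting off an exact summand, we may assume that the differentials vanish at $t$. The fibers of the three terms are then the spaces $\operatorname{Ext}^i(G,G)$, of dimensions $1,10,1$.

The Kodaira–Spencer map identifies the tangent space of $T$ at $t$ with $\operatorname{Ext}^1(G,G)$. Restricting $\mathcal F$ to a tangent vector $v$ gives the extension of $G$ by $G$ with class $v$. By base change, the derivatives of $\alpha$ and $\beta$ along $v$ are the connecting homomorphisms obtained by applying $\operatorname{Hom}(G,\cdot)$ to this extension. Up to sign they are

$$\mathrm{id}_G\mapsto v,\qquad\qquad e\mapsto v\circ e.$$

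The pairing $(v,e)\mapsto v\circ e$ is perfect by Serre duality. Hence the ten entries of either map have independent differentials. **q.e.d.**

Let $b\colon\widehat T\to T$ be the blow-up of $S$, with exceptional divisor $E$. By the claim, each of the maps $\mathcal O\to\mathcal O^{10}$ and $\mathcal O^{10}\to\mathcal O$ pulls back to a local equation of $E$ times a nowhere vanishing map. Therefore the saturation $B^0$ of $b^*A^0$ in $b^*A^1$ is a subbundle, the image $B^2$ of $b^*\beta$ is locally free, and

$$B^0/b^*A^0\cong\mathcal O_E(E),\qquad b^*A^2/B^2\cong\mathcal O_E.$$

It follows that $W:=\ker(b^*\beta)/B^0$ is a vector bundle of rank $8$, with class $b^*a+[\mathcal O_E]-[\mathcal O_E(E)]$. Its total Chern class is

$$c(W)=\frac{b^*c(a)}{(1-E)(1+E)}.$$

Since $E\cdot b^*c_i(a)=0$ for $i>0$, Equation (1.3.2) gives $c_{10}(W)=E^{10}$. This class has degree $-\#S\neq0$, which is impossible for a bundle of rank $8$. Hence $\widetilde{\mathcal M}$ is connected.

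## 2. $\widetilde{\mathcal M}$ is simply connected and $h^{2,0}(\widetilde{\mathcal M})=1$.

By Section 1, the following criterion applies to $\widetilde{\mathcal M}$ and its exceptional divisor. It gives both assertions.

**(2.1) Proposition.** *Let $Y$ be a connected symplectic variety, and $D\subset Y$ an irreducible, simply connected divisor. Let $D^0\subset D$ be a smooth Zariski open subset whose complement has codimension at least two in $D$. If*

$$h^0(\Omega^1_{D^0})=0,\qquad h^0(\Omega^2_{D^0})=1,\qquad h^0(\Omega^4_{D^0})\ge2,$$

*then $Y$ is irreducible symplectic.*

**Proof.** Let $Y'=A\times Y_1\times\cdots\times Y_k\to Y$ be a covering as in (1.1.3). Let $\sigma_i$ be the pull-back to $Y'$ of the symplectic form of $Y_i$. Since $D$ is simply connected it lifts to $Y'$, and we regard it as a divisor there.

There are no non-zero holomorphic one-forms on $D^0$, so the projection $D\to A$ is constant. As $D$ is a divisor, $\dim A\le1$. But $\dim A$ is even, so $A$ is a point.

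Suppose $k\ge2$. Since $h^0(\Omega^2_{D^0})=1$, some non-zero form $\tau=\sum a_i\sigma_i$ restricts to zero on $D^0$. An alternating form which vanishes on a hyperplane has rank at most two, whereas $\tau$ has rank $\sum_{a_i\ne0}\dim Y_i$ at every point. So, after renumbering, $\tau=a_1\sigma_1$ and $Y_1$ is a surface. Because $\sigma_1$ vanishes on $D^0$, the projection $D\to Y_1$ is not dominant. Consequently

$$D=C\times Y_2\times\cdots\times Y_k$$

for an irreducible curve $C\subset Y_1$. The forms $\sigma_2,\dots,\sigma_k$ remain independent on $D^0$, so $k=2$.

Let $\widetilde C$ be the normalization of $C$. Then $D^0$ is an open subset of $\widetilde C\times Y_2$ with complement of codimension at least two. Hartogs' theorem and (1.1.1) give

$$h^0(\Omega^4_{D^0})=h^{4,0}(Y_2)+h^{1,0}(\widetilde C)\,h^{3,0}(Y_2)\le1,$$

contrary to hypothesis. Thus $k=1$, and $Y'$ is irreducible symplectic, say of dimension $2n$.

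Pull-back of holomorphic forms from $Y$ to $Y'$ is injective. It is also surjective, because by (1.1.1) the forms on $Y'$ are generated by the pull-back of the symplectic form of $Y$. Hence $\chi(\mathcal O_Y)=\chi(\mathcal O_{Y'})=n+1$. Since $\chi(\mathcal O)$ is multiplied by the degree in an étale covering, $Y'\to Y$ has degree one. **q.e.d.**

## 3. Proof that $b_2(\widetilde{\mathcal M})=24$.

We will map the complement of three points in $X$ to $\widetilde{\mathcal M}$. The induced map on $H^2$ will be surjective, with kernel of dimension at least two. This gives $b_2\ge22+2$ and completes the proof of (0.1). The opposite inequality, which is not part of (0.1), is proved last.

### 3.1. A family of sheaves.

Fix distinct points $x_1,x_2,x_3\in X$ and distinct lines $\ell_1,\ell_2,\ell_3$ through the origin of $\mathbf C^2$. Put $X^0:=X\setminus\{x_1,x_2,x_3\}$, so that $H^2(X^0)=H^2(X)$ has dimension $22$. For $(x_0,\ell_0)\in X^0\times\mathbf P^1$, define $F$ by the exact sequence

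$$0\to F\to\mathcal O_X\otimes\mathbf C^2\to\bigoplus_{i=0}^3\mathcal O_{x_i}\otimes(\mathbf C^2/\ell_i)\to0.\tag{3.1.1}$$

Then $F$ is torsion-free of rank two, with $c_1(F)=0$ and $c_2(F)=4$. The quotients in (3.1.1) form a flat family over $X^0\times\mathbf P^1$, hence so do the kernels. From now on $\mathcal F$ denotes this family of kernels.

**(3.1.2) Lemma.** *The sheaf $F$ is semistable. It is stable if $\ell_0\notin\{\ell_1,\ell_2,\ell_3\}$.*

**Proof.** The double dual of a rank-one subsheaf of $F$ is a line bundle with a non-zero map to $\mathcal O_X$. So either the subsheaf has negative slope, or it lies in $\mathcal O_X\otimes\ell$ for some line $\ell\subset\mathbf C^2$. We have $F\cap(\mathcal O_X\otimes\ell)\cong I_Z$, where $Z=\{x_i\mid\ell_i\neq\ell\}$, and

$$\chi(I_Z(mH))-\tfrac12\chi(F(mH))=2-\#Z.$$

In all cases $\#Z\ge2$, and $\#Z\ge3$ when the four lines are distinct. **q.e.d.**

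Thus $\mathcal F$ defines a morphism $g\colon X^0\times\mathbf P^1\to\mathcal M$. Fixing a line $\ell_0$ different from $\ell_1,\ell_2,\ell_3$, we get a family $\mathcal F^0$ of stable sheaves and a morphism

$$j\colon X^0\to\mathcal M^s\subset\widetilde{\mathcal M}.$$

### 3.2. The lower bound.

We use two general facts about moduli spaces of sheaves.

**(3.2.1)** There is a quasi-universal sheaf $\mathcal E$ on $X\times\mathcal M^s$ [HL, Prop. 4.6.2]. It is flat over $\mathcal M^s$. Its pull-back by the classifying map of a family $\mathcal G$ of stable sheaves is $\mathcal G\otimes p^*V$, for a vector bundle $V$ of positive rank on the base.

**(3.2.2)** Since our sheaves have Euler characteristic zero, the determinant of cohomology descends to $\mathcal M$ [HL, Thm. 8.1.5, applied to the class of $\mathcal O_X$]. That is, there is a line bundle $\Theta$ on $\mathcal M$ whose pull-back by the classifying map of any family $\mathcal G$ of semistable sheaves is $\det Rp_*\mathcal G$.

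**(3.2.3) Claim.** *The map $j^*\colon H^2(\widetilde{\mathcal M})\to H^2(X^0)$ is surjective.*

**Proof.** Extend $\mathcal E$ to a coherent sheaf $\overline{\mathcal E}$ on $X\times\widetilde{\mathcal M}$. For $\gamma\in H^2(X)$ put

$$\mu(\gamma):=p_*\big(\operatorname{ch}_2(\overline{\mathcal E})\cup q^*\gamma\big)\in H^2(\widetilde{\mathcal M}).$$

The pull-back of $\mathcal E$ to $X\times X^0$ is $\mathcal F^0\otimes p^*V$, with $V$ of rank $r>0$. By flatness, this pull-back commutes with the Chern character. Let $\Gamma\subset X\times X^0$ be the diagonal. Sequence (3.1.1) gives

$$\operatorname{ch}_2(\mathcal F^0\otimes p^*V)=2p^*\operatorname{ch}_2(V)-r[\Gamma]-r\sum_{i=1}^3[\{x_i\}\times X^0].$$

When we multiply by $q^*\gamma$ and integrate over $X$, only the term with $\Gamma$ survives. Hence $j^*\mu(\gamma)=-r\,\gamma|_{X^0}$. **q.e.d.**

**(3.2.4) Claim.** *The classes $[D]$ and $\theta:=c_1(\pi^*\Theta)$ are linearly independent and lie in $\ker j^*$.*

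**Proof.** As $\ell_0$ varies, the spaces $\mathbf C^2/\ell_0$ form the line bundle $\mathcal O_{\mathbf P^1}(1)$. The middle term of (3.1.1) and the other three summands on the right are constant. Therefore

$$g^*\Theta\cong\det Rp_*\mathcal F\cong\mathcal O_{X^0}\boxtimes\mathcal O_{\mathbf P^1}(-1).$$

In particular $j^*\theta=0$. Also $j^*[D]=0$, since $j(X^0)$ misses $D$.

The restriction of $g$ to $\{x_0\}\times\mathbf P^1$ sends the general point to $\mathcal M^s$, so it lifts to a morphism $\mathbf P^1\to\widetilde{\mathcal M}$. The class $\theta$ has degree $-1$ on this curve, hence $\theta\ne0$. Now let $R$ be a fiber of $D^0\to\Sigma^0$. Then $\theta\cdot R=0$, while adjunction gives $D\cdot R=K_{D^0}\cdot R=-2$. So $[D]$ is not a multiple of $\theta$. **q.e.d.**

The two claims give $b_2(\widetilde{\mathcal M})\ge24$, and (0.1) is proved.

### 3.3. The upper bound.

The diagonal of $N\times N$ has codimension four, so

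$$H^2(\Sigma^0)=H^2(N\times N)^{\iota}\cong H^2(N).$$

Since $D^0$ is a $\mathbf P^1$-bundle over $\Sigma^0$, we get $b_2(D^0)\le23+1$. It remains to see that restriction $H^2(\widetilde{\mathcal M})\to H^2(D^0)$ is injective.

Suppose $\xi$ restricts to zero. In the open set $U:=\widetilde{\mathcal M}\setminus\pi^{-1}\Delta$ the divisor $D^0$ is smooth and closed, so $\xi\cup[D]$ vanishes on $U$ by the projection formula. The complement of $U$ has codimension three, hence $H^4(\widetilde{\mathcal M})\to H^4(U)$ is injective. Thus $\xi\cup[D]=0$.

By a theorem of Verbitsky [V], the cup product $\operatorname{Sym}^2H^2\to H^4$ is injective for every irreducible symplectic variety of dimension at least four. As $[D]\ne0$, we conclude that $\xi=0$. Therefore $b_2(\widetilde{\mathcal M})=24$.
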